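# A grid theorem for perfect matching width: Norine's conjecture misses exactly one obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Norine conjectured in 2005 that every graph of large perfect matching width contains a large grid as a matching minor. This was known only for bipartite graphs. We show that the conjecture is false, and we prove the correct grid theorem for all graphs. There are exactly two obstructions: the hexagonal grid, and the hexagonal grid with the vertices of one colour replaced by triangles.

## 1. Introduction

A connected graph is *matching covered* if every edge lies in a perfect matching. A subgraph $H$ of $G$ is *conformal* if $G-V(H)$ has a perfect matching. A *bisubdivision* replaces edges by paths of odd length. A graph is a *conformal minor* of $G$ if one of its bisubdivisions is a conformal subgraph of $G$. It is a *matching minor* if it arises from a conformal subgraph by repeatedly contracting both edges at a vertex of degree two. The two notions agree for matching covered graphs of maximum degree at most three.

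The *porosity* of $U\subseteq V(G)$ is the largest number of edges of a perfect matching that leave $U$. In a cubic tree with leaf set $V(G)$, every edge defines a cut of $G$. The *perfect matching width* $\operatorname{pmw}(G)$ is the minimum, over such trees, of the largest porosity of these cuts.

Norine [14] introduced this parameter to study Pfaffian graphs. He conjectured that every matching covered graph of sufficiently large width has the $2k\times2k$ grid as a matching minor.

**Previous results.** Hatzel, Rabinovich and Wiederrecht [9] proved the bipartite case from the directed grid theorem of Kawarabayashi and Kreutzer [12], for which a polynomial bound was recently announced [4]. Giannopoulou, Kreutzer and Wiederrecht [8] deduced that a class of bipartite graphs has bounded width exactly when it excludes a planar bipartite matching covered graph. The general case remained open [1, 3]. One obstacle is that Menger's theorem fails for alternating paths, even approximately [2].

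**New results.** The cylindrical hexagonal grid $CG_k$ consists of cycles $v^i_1\dots v^i_{4k}$ for $1\le i\le k$, the spokes $v^i_jv^{i+1}_{j+1}$ for $j\equiv1\pmod 4$, and the spokes $v^{i+1}_jv^i_{j+1}$ for $j\equiv3\pmod4$. A *half-truncation* of a bipartite graph replaces every vertex of degree three in one colour class by a triangle. The reflection $j\mapsto5-j$ swaps the colours of $CG_k$, so it has a unique half-truncation $CG_k^\Delta$.

**Theorem 1.** Norine's conjecture is false. The planar matching covered graphs $CG_k^\Delta$ have unbounded perfect matching width, and none has the $2\times3$ grid as a matching minor.

**Theorem 2 (main theorem).** For every planar bipartite matching covered graph $H$ of maximum degree three there is a number $f(H)$ with the following property. Every graph $G$ with a perfect matching and $\operatorname{pmw}(G)\ge f(H)$ contains $H$, or a half-truncation of $H$, as a conformal minor.

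**Corollary 3.** A class of graphs with perfect matchings has bounded perfect matching width if and only if, for some $k$, no member contains $CG_k$ or $CG_k^\Delta$ as a matching minor. Neither family can be omitted.

Half-truncations belong to the $\theta$-free graphs of Joshi, Diwan, Raghul and Kothari [11], so the absence of the grid in Theorem 1 also follows from their work. The substance of this paper is Theorem 2. Its proof uses compactness and gives no explicit bound on $f$.

We use the bipartite theorem as a black box, and the path-matching theorem [5, 7] in place of Menger's theorem. The alternative between a clique and a web, and the use of minimal linkages, follow the strategy of [6, 12, 15]. The classical theorems of Tutte, Berge, Gallai–Edmonds and Kotzig can be found in [13].

## 2. The counterexample, and a reduction to models

**Proof of Theorem 1, and of Corollary 3 from Theorem 2.** The graph $CG_k$ is a union of four perfect matchings. Two use only the cycles. The other two use all spokes between cycles $i$ and $i+1$, for odd and for even $i$ respectively. These matchings extend to cover $CG_k^\Delta$, and any bisubdivision of either graph.

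If such a bisubdivision is conformal in $G$, it therefore has at most $4\operatorname{pmw}(G)$ edges in each cut of an optimal tree. Its treewidth is then at most $12\operatorname{pmw}(G)$. Hence both families force unbounded width.

In $CG_k^\Delta$, say the white class was truncated. Call the triangles and the remaining white vertices *pieces*. There are as many pieces as black vertices, so every perfect matching has exactly one edge leaving each piece.

Let $F\ne K_2$ be a conformal bipartite matching covered subgraph. At least two edges of $F$ leave each piece that $F$ meets. An edge leaving such a triangle lies in $F$ exactly when the opposite triangle edge does. As $F$ is bipartite, exactly two edges of $F$ leave each such piece. These pieces are as many as the black vertices of $F$, so all degrees in $F$ equal two. Thus $F$ is a cycle, which proves Theorem 1. Finally, $CG_k$ has only bipartite matching minors. ∎

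Let $B$ be a bipartite graph with a perfect matching. A *model* of $B$ in $G$ consists of disjoint sets $Y_v\subseteq V(G)$ for $v\in V(B)$, and an edge between $Y_u$ and $Y_v$ for each $uv\in E(B)$. We require that:

* $G[Y_v]-p$ has a perfect matching for every end $p\in Y_v$ of one of these edges;
* $G-\bigcup_vY_v$ has a perfect matching.

A model of $B$ gives a model of every matching minor of $B$: perfect matchings lift, and a contraction merges three sets. Sections 3–10 prove the following.

**Theorem 4.** For every planar bipartite matching covered graph $J$, the graphs with no model of $J$ have bounded perfect matching width.

We first deduce Theorem 2. A *claw* consists of three even paths sharing only their first vertex. A *net* consists of an odd cycle and three disjoint pendant even paths, whose first vertices divide the cycle into three odd arcs. The paths may have length zero.

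**Lemma 5.** If $F-p_i$ has a perfect matching for $i=1,2,3$, then $F$ has a conformal claw or net with ends $p_1,p_2,p_3$.

*Proof.* Grow an alternating tree from $p_1$. If no blossom appears, then $p_2,p_3$ are outer vertices and the tree contains a claw. Otherwise contract a blossom. By Edmonds' blossom lemma the hypothesis persists, so induction gives a claw or net.

Expand the blossom again. If it has no attachments, conformality is preserved. If it has two, join them by its even arc. If it has three, they divide it into arcs of which one or three are odd, giving a claw or a net.

The only remaining case is a net with corners $a,b,c$ in which $a$ becomes a net with corners $a_0,a_b,a_c$. Deleting the odd arcs $a_ba_c$ and $bc$ leaves a conformal claw centred at $a_0$. ∎

Let $\mathcal H$ be the class of graphs $H$ allowed in Theorem 2.

**Lemma 6.** For each $H\in\mathcal H$ there is $H'\in\mathcal H$ with this property: however its black vertices are marked, $H'$ has a conformal, colour-preserving bisubdivision of $H$ whose black vertices of degree three are all marked or all unmarked.

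*Proof.* Take a strongly connected plane digraph of maximum total degree three. Replacing each vertex by an edge, with incoming arcs at its white end and outgoing arcs at its black end, gives a member of $\mathcal H$. Up to bisubdivision, $H$ arises in this way from some digraph $D$. Its black vertices of degree three correspond to the $n$ vertices of $D$ with outdegree two, which we call splits.

Draw $n$ disjoint copies of $D$. For every choice of one split from each copy, draw a further plane copy of $D$ with the chosen vertices as its splits. Let it share short pieces of the three arcs at each chosen vertex, and otherwise be in general position. Replace every crossing by a short arc shared by the two crossing curves. The result is plane, strongly connected and of maximum degree three, and it contains a subdivision of every drawn copy. Either one of the first $n$ copies has no marked split, or some further copy has only marked splits. ∎

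**Proof of Theorem 2 from Theorem 4.** Form $H_1\in\mathcal H$ by replacing each vertex of degree three in $H$ by a cycle $abcd$ and an edge $bb'$, attaching the three old edges at $a,b',c$. Deleting the edges $bc$ leaves a spanning bisubdivision of $H$. Obtain $J$ by applying Lemma 6 to $H_1$ once for each colour.

A graph of large width has a model of $J$. By Lemma 5, it has a conformal minor obtained from $J$ by replacing some vertices by triangles. Mark those vertices. We get a copy of $H_1$ in which none, one or both colour classes are truncated. The first two cases give $H$ or a half-truncation of $H$.

In the third case, write $x_y$ for the corner of triangle $x$ facing $y$, and $x_0$ for its corner facing away from the 4-cycle. The paths $a_0a_bb_ab_0b'$ and $a_0a_ddc_dc_0$ form a claw centred at $a_0$. The edge $b_cc_b$ matches the rest of the gadget. So we get $H$. ∎

## 3. Matching tools

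Let $M$ be a perfect matching of $G$. An *$M$-path* is a path perfectly matched by edges of $M$. A vertex set is *$M$-closed* if it is a union of edges of $M$. For $X\subseteq M$, the graph $G-X$ is obtained by deleting the **ends** of these edges. An $M$-path from $a$ to $b$ exists exactly when $G-a-b$ has a perfect matching.

**Lemma 7 (crossing).** Suppose two $M$-paths meet. In their union, each of the four ends is joined by an $M$-path to an end of the other path. Consequently, we can name the ends $p,p'$ and $q,q'$ so that the union contains an $M$-path from $p$ to $q$ and one from $p'$ to $q'$.

*Proof.* Follow one path until it first meets the other, and then follow the other. For the last statement, a bipartite graph on $2+2$ vertices without isolated vertices has a perfect matching. ∎

### Barriers

A *barrier of order $|X|$* is a pair $(Z,X)$, with $X\subseteq M$ and $Z\subseteq V(G-X)$, such that $G-X-Z$ has exactly $|Z|$ odd components. Each odd component is left by exactly one edge of $M$, its *stem*. An odd component together with its stem is a *unit*, and the union of the units is the *zone*. A *cell* is a union of even components. Cells are $M$-closed and have porosity at most $2|X|$.

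**(B1)** Let $\mathcal O$ be a set of odd components of $G-Z_0$. Choose one edge of $M$ leaving each, and let $X$ consist of the other edges of $M$ meeting $Z_0$. Then $(Z_0\setminus V(X),X)$ is a barrier of order at most $|Z_0|-|\mathcal O|$. Its odd components lie inside members of $\mathcal O$.

**(B2)** By Tutte's theorem, $Z$ can be enlarged inside the odd components until they are all factor-critical. If $Z$ is maximal, there are also no even components.

**(B3)** For each vertex $v$ there is a barrier $(Z,\emptyset)$ with $v\in Z$ whose odd components consist of the other ends of the $M$-paths starting at $v$. This is the Gallai–Edmonds theorem for $G-v$.

**(B4)** Suppose an $M$-path avoids $X$ and starts outside the odd components. Once it meets the zone, it stays there, enters every unit through its stem, and ends in an odd component. Indeed, its first vertex in the zone lies in $Z$, and it can leave an odd component only by a non-matching edge to $Z$. We say that the path *descends*.

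**(B5)** Suppose $q$ disjoint $M$-paths start at the vertices of $T$, where $q=|T|$ is even, and $G-T$ has no perfect matching. By Tutte's theorem and (B1), there is a barrier of order at most $q-2$ such that two of the paths avoid $X$ and start in $Z$.

**(B6)** Let $U$ be a cell of $(Z,X)$ and $U'$ a cell of $(Z',X')$. Then $U\cap U'$ is a cell of the barrier
$$\bigl(Z'\cup(Z\cap U'),\ X'\cup\{e\in X:e\subseteq U'\}\bigr).$$
Indeed, the odd components of $(Z',X')$ survive, and the odd component of each $z\in Z\cap U'$ meets $U'$ in an odd set.

### The bipartite theorem

For a bipartite graph $B$ with perfect matching $N$, obtain the digraph $D(B,N)$ by directing the other edges from black to white and contracting $N$. Call a digraph *$\gamma$-separable* if, for every nonnegative vertex weighting, we can delete fewer than $\gamma$ vertices so that no strong component has more than half the weight.

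A digraph that is not $\gamma$-separable has directed treewidth at least $\gamma-1$ [10, (3.1)]. Large directed treewidth of $D(B,N)$ forces $CG_k$ as a matching minor of $B$ [9, 12]. Every planar bipartite matching covered graph is a matching minor of some $CG_k$ [8]. So, fixing $J$ from now on, there is $\gamma$ such that:

**(★)** If $G$ has a model of $B$ but no model of $J$, then every $D(B,N)$ is $\gamma$-separable.

In particular, (★) applies to the *zone digraph* of a barrier with factor-critical odd components. Its vertices are the units. It has an arc for each edge from the odd component of one unit to the $Z$-vertex of another. Descending paths trace directed paths in it.

### Path-matchings

Let $A,B$ be disjoint vertex sets. A *path-matching of order $k$* consists of $k$ disjoint paths from $A$ to $B$, called *strands*, and a perfect matching of the remaining vertices. Strands may have either parity. We use two theorems for the case $|A|=|B|=k$.

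* **Frank–Szegő [7].** A path-matching of order $k$ exists if and only if every vertex set $Z$ meeting all $A$–$B$ paths satisfies $|Z|\ge k+|\mathcal O|$. Here $\mathcal O$ is the set of odd components of $G-Z$ disjoint from $A\cup B$.
* **Cunningham–Geelen [5].** It exists if and only if the submatrix $\mathsf T[V\setminus B,V\setminus A]$ of the Tutte matrix is nonsingular.

For general $A,B$, let $\mu$ be the largest order of a path-matching. By Jacobi's identity, $\mu=\operatorname{rank}\mathsf T^{-1}[A,B]$. Let $\tau$ be the least number of edges of $M$ that meet all $M$-paths from $A$ to $B$.

**Lemma 8.** $\tau\le\mu\le2\tau$.

*Proof.* Suppose $X$ meets all these paths. The inverse Tutte matrix of $G-X$, padded with zeros, vanishes on $A\times B$. It differs from $\mathsf T^{-1}$ by a matrix of rank at most $2|X|$. Thus $\mu\le2\tau$.

Next add $\mu+1$ new vertices joined to all of $A$, and $\mu+1$ joined to all of $B$. Apply Frank–Szegő to these two new sets. We obtain $Z\subseteq V(G)$ separating $A$ from $B$, and a set $\mathcal O$ of odd components avoiding $A\cup B$, with $|Z|-|\mathcal O|\le\mu$. By (B4), the set $X$ from (B1) meets every $M$-path from $A$ to $B$. ∎

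**Lemma 9.**

(a) For a path-matching $\Lambda$ there is a perfect matching $M'\subseteq M\cup\Lambda$ that is the unique perfect matching of $M'\cup\Lambda$. For any such $M'$, the edges of the strands are covered by two families of disjoint $M'$-paths, whose ends are ends of strands.

(b) If $M$ is the unique perfect matching of a graph, and $p$ $M$-paths cover all other edges, then the treewidth is at most $4p+2$.

*Proof.* (a) Choose $M'$ with fewest edges outside $\Lambda$. As $\Lambda$ is a forest, switching an alternating cycle of $M'\cup\Lambda$ would reduce this number. Write $\Lambda=N_1\cup N_2$, where the matchings $N_i$ alternate along the strands and agree elsewhere. The two families are $M'\triangle N_1$ and $M'\triangle N_2$.

(b) We construct a decomposition with all path ends in one bag. We may assume the graph is connected. By Kotzig's theorem some $uv\in M$ is a bridge. Delete $u$ and $v$. On each side at most $p$ subpaths remain, and the neighbours of $u$ and $v$ are among their ends. Join the two inductive decompositions by a bag containing all these ends and $u,v$. ∎

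## 4. Linked sets

The *excess* of $Z\subseteq V(G)$ is $|Z|$ minus the number of odd components of $G-Z$. For a barrier $(Z,X)$, the set $Z\cup V(X)$ has excess $2|X|$. A set $S$ is *$k$-linked* if, for every $Z$ of excess at most $k$, some component of $G-Z$ contains more than half of $S$.

**Proposition 10.** If $G$ has no model of $J$ and no $k$-linked set, then $\operatorname{pmw}(G)=O(k+\gamma)$.

*Proof.* A *hierarchy* splits a set recursively into two parts, down to singletons. We need a hierarchy on $V(G)$ whose members have porosity $O(k+\gamma)$. We use the usual balanced-separator recursion (compare [10]) twice.

First, a $\gamma$-separable digraph $D$ has a hierarchy in which each member is convex after at most $3\gamma$ vertices are deleted. Convex means that no directed walk leaves the set and returns. To see this, let $K$ be $V(D)$ with $W=\emptyset$, or a strong component of $D-W$ with $|W|\le2\gamma$. Let $W'$ consist of a vertex of $K$ and a separator for the uniform weighting of $W$. Split off the vertices of $K\cap W'$, and then the strong components of $K-W'$ in topological order. Each of these is a strong component of $D$ minus $W'$ and at most half of $W$, so we can recurse.

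Next consider a maximal barrier $(Z',X')$ of order at most $k+1$. By (★), its zone digraph has such a hierarchy. Apart from $O(k)$ edges, a perfect matching of $G$ induces in this digraph a disjoint union of directed cycles and $O(k)$ directed paths. So the members of the hierarchy, viewed as unions of units, have porosity $O(k+\gamma)$.

Finally, we construct a hierarchy on each cell $U$ of a barrier $(Z,X)$ of order at most $2k+4$, by induction on $|U|$. This includes $U=V(G)$. Since $V(X)$ is not $k$-linked, (B1) gives a barrier $(Z',X')$ of order at most $k$ whose components each contain at most $k+2$ edges of $X$. Add to $X'$ an edge of $M$ inside $U$, and make the barrier maximal.

Split off the edges of $X'$, follow the hierarchy of the zone digraph, and split each unit into its stem and the remainder $U'$. Intersect all these sets with $U$, which adds $O(k)$ to their porosity. Each $U'$ is a cell of order at most $k+2$. By (B6), $U\cap U'$ is a cell of order at most $2k+4$. It is smaller than $U$, so induction applies. ∎

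## 5. The limit setting

Suppose Theorem 4 fails. By Proposition 10, there are graphs with $k$-linked sets, for $k\to\infty$, that have no model of $J$. **From now on, $G$ is a nonprincipal ultraproduct of these graphs.** It has no model of $J$. We derive a contradiction.

Standard integers are called *bounded* and nonstandard ones *huge*. All sets, subgraphs and families are internal, except sequences explicitly indexed by $\mathbb N$. We use three standard principles.

* Theorems on finite graphs apply. In particular, pigeonhole and Ramsey arguments with boundedly many colours turn huge sets into huge sets.
* *Overspill:* an internal property that holds for all standard $n$ holds for some huge $n$.
* An internal set of bounded numbers has a bounded maximum.

The graph $G$ has a $\kappa$-linked set $S$, with $\kappa$ huge. If $Z$ has excess at most $d\le\kappa$, the component of $G-Z$ containing most of $S$ is a *big component of order $d$*. The *rank* of a vertex set is the least order of a big component avoiding it, or $\kappa$ if there is none. A set is *central* if its rank is huge. These notions do not depend on $M$, which we will change several times.

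**Lemma 11.** For every perfect matching $M$:

(a) Every central $M$-path contains hugely many disjoint central $M$-paths. A union of two non-central sets is non-central.

(b) For a big component $K$ of order $d$ there is $X\subseteq M$, with $|X|\le d+1$, such that every $M$-path avoiding $X$ stays in $K$ between any two visits to $K$.

(c) Suppose $q$ disjoint $M$-paths in $G-X$ start at the vertices of $T$, where $q=|T|$ is even. If each has rank greater than $2|X|+2q$, then $G-X-T$ has a perfect matching.

(d) There is a central $M$-path.

*Proof.* For (b), apply (B1) to the odd components other than $K$, and use (B4). This also shows that $K$ contains a big component that is a cell of order at most $d+1$.

By (B6), any two big components of bounded order therefore contain a common one of bounded order. This proves the second part of (a). Adding a vertex raises the rank by at most two. So for each standard $n$ we can cut $n$ subpaths of bounded rank at least $n$ from a central path. Overspill gives the first part.

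If (c) fails, (B5) gives two disjoint descending paths. Both meet the big component of the barrier, so both use its stem. This is impossible.

For (d) we adapt the construction of a path meeting a bramble [16]. For each $X$ with $|X|\le\kappa/2$, consider the barriers $(Z,X)$ whose big component is even, and put the inclusion-minimal such components in a family $\mathcal U$. Every big component of bounded order contains a member of $\mathcal U$.

Given $v\in U\in\mathcal U$, enlarge $Z$ by the barrier (B3) of $G[U]$ at $v$. By minimality, the big component becomes odd. So the $M$-paths in $U$ starting at $v$ reach more than half of $S$, and hence reach every member of $\mathcal U$.

Now take a longest $M$-path that meets some $U\in\mathcal U$ only in its last edge. If it missed some $U'\in\mathcal U$, we could extend it inside $U$ to a first edge in $U'$. So it is central. ∎

Fix a perfect matching $M_0$ and a central $M_0$-path $C$. A family of disjoint subpaths or vertices of $C$ is *sparse* if all the gaps it leaves in $C$, including the two end gaps, are central. A family of disjoint subgraphs is *anchored* if every big component of bounded order $d$ contains all but at most $3(d+1)$ of its members.

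By Lemma 11(b), such a component contains all but at most $2(d+1)$ members of a sparse family. By the same lemma, the following families are also anchored, for any $M$:

* disjoint $M$-paths whose ends all lie in distinct members of a sparse family;
* the middle parts of disjoint $M$-paths that each have two central end parts.

## 6. There is no long fence

A *split* is a union of two $M$-paths with a common first vertex, its *entrance*. Their last vertices are its *exits*. A *merge* is the reverse of a split.

A *fence* with $w$ lanes consists of disjoint splits and merges, called *nodes*, and edges from exits to entrances, arranged as follows. A *rung* is a split on some lane $j$ joined to a merge on lane $j\pm1$. The rungs are linearly ordered, and each lane runs through its nodes in this order. The rungs are grouped into consecutive *sections*, each with one rung of each of the $2(w-1)$ types. Each lane is extended at both ends by $M$-paths, its *tails*, which are disjoint from each other and from the nodes.

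Directed routes through a fence are $M$-paths. Let $w$ be bounded. Within boundedly many sections, disjoint routes can move from any set of lanes to any other set of the same size. Also, a single route can leave any lane, visit a prescribed vertex, and return.

The bipartite graph obtained by replacing each node by an edge has a model in $G$. For a split, take the entrance as one set and the rest as the other; merges are symmetric.

**Proposition 12.** For some standard $w$, there is no fence with $w$ lanes, hugely many sections and central tails, for any $M$.

*Proof.* Fix a standard $s>4\gamma$, and an even standard $w$ much larger than $s$. Suppose such a fence exists. For an interval $\Pi$ of sections, let $L$ be the $w$ exits just before $\Pi$, and $R$ the $w$ entrances just after it.

Call $\Pi$ *left-open* if $G-\Pi$ has disjoint $M$-paths from $L$ to $L\cup R$ with at least $4s$ ends in $L$ in total. Define *right-open* symmetrically. Both properties pass to subintervals, by extending the paths along the lanes.

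**Step 1: no huge interval is both left-open and right-open.**

Suppose $\Pi$ is both. We claim that $G-\Pi-L'-R'$ has a perfect matching for some $L'\subseteq L$ and $R'\subseteq R$ with $s\le|L'|=|R'|\le2s$.

If there are $s$ disjoint $L$–$R$ paths, switch them. Otherwise there are matchings $N_L,N_R$ of $G-\Pi$ whose uncovered sets are $2s$-subsets of $L$ and of $R$ respectively. Their symmetric difference has equally many $L$–$L$ and $R$–$R$ paths. In $N_L$, switch the $R$–$R$ paths and half the $L$–$R$ paths. This proves the claim.

Route $L'$ to $R'$ through $\Pi$, so that in a long middle part exactly the odd lanes among $1,\dots,2s$ are used. Switch these routes. We obtain a model of a bipartite graph whose digraph has $2s$ long lanes of alternating directions, with arcs both ways between adjacent lanes in each section.

Put weight one on a vertex of each lane in each of $s$ far-apart sections. After fewer than $\gamma$ vertices are deleted, all weighted vertices on untouched lanes and far from the deletions lie in one strong component. This contradicts (★).

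Now divide the sections into three huge intervals: early, middle and late. By Step 1 and symmetry, it suffices to show that every huge middle interval contains a huge left-open interval. Suppose one does not. Inside it, choose hugely many huge intervals, called *blocks*, separated by huge gaps.

**Step 2: a barrier for each block.**

Let $\Pi$ be a block. Let $\delta$ be the least number of vertices outside $R$ left uncovered by a matching of $G-\Pi-L$. Taking the symmetric difference with $M$ shows that $w-\delta<4s$. By the Tutte–Berge formula for covering a subset, some $Z_1$ leaves $|Z_1|+\delta$ odd components of $G-\Pi-L$ that avoid $R$.

Apply (B1) to $Z_1\cup L$, and then (B2). We get a barrier $(Z,X)$ of $G-\Pi$, of order less than $4s$, with factor-critical odd components that avoid $R$, and with $L\setminus V(X)\subseteq Z$.

**Step 3: paths that must meet every block.**

In a split, follow one path backwards from its exit until it first meets the other, at a vertex $z$. If both backward paths traverse the matching edge at $z$ in the same direction, call $z$ a *fork*. Otherwise the split contains an $M$-path between its exits.

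Suppose an early split is far from $X$, for some block. Its exits can then be routed disjointly to two lanes that avoid $X$, and along these to $L$. By (B4), no $M$-path avoiding $X$ has both ends in $L$, so the split has a fork $z$. The two paths from $L$ to $z$ descend, and they share only the matching edge at $z$. So this edge is a stem and $z\in Z$.

In particular, all but boundedly many early splits have forks. Choose one early fork on each lane, hugely far apart. From these forks, disjoint $M$-paths run back along the lanes through the central tails. By Lemma 11(c), the forks are paired by $w/2$ disjoint $M$-paths of $G$.

For each block $\Pi$, all but at most $8s$ of these paths avoid $X$ and have both ends in $Z$. By (B4), those paths meet $\Pi$.

**Step 4: the zone digraph is not separable.**

By pigeonhole, the same $w/2-8s$ paths serve for hugely many blocks. Orient them. By Erdős–Szekeres, we can thin out the blocks so that each path first meets them in increasing or in decreasing order.

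So, for some $a\ge w/4-4s$, there are paths $P_1,\dots,P_a$ and blocks $\Pi_a,\dots,\Pi_1,\Pi$ that every $P_i$ first meets in this order. The blocks $\Pi_1,\dots,\Pi_a$ lie on one side of $\Pi$, at increasing distance. Use the barrier of $\Pi$. Until it meets $\Pi$, each $P_i$ descends. Let $v_{ij}$ be its first vertex in $\Pi_j$, and let $u_{ij}$ be the unit containing $v_{ij}$. Give each pair $(i,j)$ weight one, placed on $u_{ij}$.

Delete fewer than $\gamma$ units, and let $X^+$ be $X$ together with their stems. Call $i$ good if $P_i$ avoids $X^+$. Call $j$ good if $X^+$ is far from $\Pi_j$. For good $i,i'$ and good $j<j'$, there are two directed walks in the remaining zone digraph.

* The path $P_i$ gives a walk from $u_{ij'}$ to $u_{ij}$.
* There is a route in the fence that avoids $X^+$, starts in $L$ or $R$, moves away from $\Pi$, and visits $v_{ij}$ and then $v_{i'j'}$. It starts outside the odd components. By (B4), it gives a walk from $u_{ij}$ to $u_{i'j'}$.

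So all good pairs lie in one strong component. As $a$ is much larger than $s+\gamma$, this contradicts (★). ∎

## 7. There is no wide strip

A *$g$-strip* consists of $g$ disjoint oriented $M$-paths, the *lanes* $1,\dots,g$, and disjoint $M$-closed *rooms* $R_i$ for $i\in\mathbb N$. Each room meets each lane in a subpath of rank at least $g$, and these subpaths occur in order along the lane. We also require one of the following.

* **(S1)** Each room contains an $M$-path that meets every lane, and whose vertices on lane $c$ all precede its vertices on lane $c+1$, for every $c$.
* **(S2)** Let $c$ be a lane and $F$ a set of at least two other lanes. In each room, each end of the subpath of $c$ is joined by an $M$-path to a lane of $F$.

**Proposition 13.** For some standard $g$, there is no $g$-strip, for any $M$.

*Proof.* Suppose there are strips for all $g$. A *stretch* is a union of finitely many consecutive rooms and the lane segments between them. Write $(c,-)$ and $(c,+)$ for the two ends of lane $c$ in a stretch.

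Let $c\ne d$ belong to a set $F$ of lanes. An *$F$-link* is an $M$-path in a stretch from some $(c,\alpha)$ to some $(d,\beta)$ that avoids the other lanes of $F$, and whose vertices on $c$ all precede its vertices on $d$. Write $(c,\alpha)\sim_F(d,\beta)$ if such links occur in stretches that begin arbitrarily late. This symmetric relation has three properties.

1. It is preserved when lanes other than $c,d$ are removed from $F$.
2. If $(c,\alpha)\sim_F(e,\lambda)$ and $(e,-\lambda)\sim_F(d,\beta)$ with $c\ne d$, then $(c,\alpha)\sim_{F-e}(d,\beta)$. To see this, take the links in disjoint stretches in the appropriate order, and join them along $e$.
3. If $(c,\alpha)\sim_F(d,\beta)$ and $F'\supseteq F$, there is a chain
$$(c,\alpha)\sim_{F'}(e_1,\lambda_1),\quad(e_1,-\lambda_1)\sim_{F'}(e_2,\lambda_2),\quad\dots,\quad(e_m,-\lambda_m)\sim_{F'}(d,\beta),$$
with all $e_i\in\{c,d\}\cup(F'\setminus F)$. To see this, group the visits of the link to $F'$ into maximal runs on one lane. Apply Lemma 7 to each inner run and its lane.

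By Ramsey's theorem and compactness, we may treat the lanes as the elements of $\mathbb Q$, with $F$ finite and $\sim$ invariant under order-preserving maps. Every finite part of this structure occurs in $g$-strips for arbitrarily large $g$.

A pair of signs at two lanes is:

* *clean* if the relation holds whenever $F$ has no lane between the two;
* *downward* if it holds whenever the smaller lane is $\min F$;
* *upward* if it holds whenever the larger lane is $\max F$.

In the last two cases, the sign at the extreme lane is the *outer* sign and the other is the *inner* sign. There are finitely many sign pairs. So there is $n$ such that each property follows from the relation for a single $F$ with at least $n$ lanes in each of the two permitted gaps. In particular, if $c$ has $2n$ lanes of $F$ on each side, then every relation at $c$ is clean, or is downward or upward with $c$ inner.

*Claim: each of the two signs occurs in a clean pair.*

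Under (S1), this follows by decomposing the given path as in property 3. So assume (S2), and suppose $\alpha$ occurs in no clean pair. Stopping a path from (S2) at its first new lane of $F$, and following that lane, gives a link. Hence, by symmetry, there is a downward pair with inner sign $\alpha$. Let $\sigma$ be its outer sign. Every downward pair has outer sign $\sigma$, since otherwise property 2 gives a clean pair containing $\alpha$.

Take a large $F$ with minimum $\ell$. By (S2), $(\ell,-\sigma)\sim_F(d,\beta)$ for some $d,\beta$. Choose a set $F_0\subseteq F$ of $2n+1$ lanes, either all above $d$ or all between $\ell$ and $d$. Let $c$ be its middle lane. In the second case, property 2 at $\ell$ gives an upward pair with inner sign $\alpha$ and outer sign $\beta$. As before, every upward pair then has outer sign $\beta$.

Call $\sigma$ the *absorbing* sign of lanes below $F_0$. In the second case, call $\beta$ the absorbing sign of lanes above $F_0$. Obtain $F'$ from $F$ by adding $2n$ lanes immediately on each side of $d$, and take the chain from property 3.

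No relation in this chain has two non-absorbing signs. Suppose one does, and name its lanes $p,q$ so that $p$ is extreme in $F_0+p+q$. Compose it with the relation between $(c,\alpha)$ and the absorbing sign of $p$. The result is a downward or upward pair with a non-absorbing outer sign at $q$, which is impossible.

The chain starts with a non-absorbing sign. So each of its relations goes from a non-absorbing sign to an absorbing one. Consider the last relation, from a lane $e$ to $d$.

* If $F_0$ lies between $e$ and $d$, the relation is downward with the wrong outer sign.
* Otherwise its two signs are opposite, so it is not clean. It is therefore downward or upward, with $e$ outer. Lane $e$ cannot lie between $d$ and $F_0$, as that would make the relation clean. So again the outer sign is wrong.

This proves the claim.

If $(-,-)$ and $(+,+)$ are both clean, then so is $(-,+)$, by property 2. So some clean pair has opposite signs. Reversing the order of the lanes if necessary, we get arbitrarily many rows with links from $(i,-)$ to $(i+1,+)$ that avoid all other rows. These links can be placed in disjoint stretches in any order. Each one, together with its two row segments, forms a split on row $i$ joined to a merge on row $i+1$.

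This structure contains a fence. Put its $w$ lanes on consecutive rows. In each section, first use one link between each pair of adjacent lanes. Then move the lanes down by one row, starting with the bottom lane. The row segment from the departure of lane $j+1$ to the arrival of lane $j$ is a rung in the opposite direction. The first room and a later room supply tails of rank at least $g$. Overspill now contradicts Proposition 12. ∎

Fix $g$ as in Proposition 13.

## 8. Tame subgraphs

A subgraph $H$ is *tame* if it is perfectly matched by $M$ and is a union of boundedly many matchings, each missing boundedly many of its vertices. We include the restriction of $M$ among these *covering matchings*.

Let $\mathcal O$ be a set of odd components of $H-Z$, with $|Z|-|\mathcal O|$ bounded. Each covering matching matches all but boundedly many vertices of $Z$ into distinct members of $\mathcal O$. This has the following consequences.

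**(T)** Each component has bounded edge boundary, and so does the union of the components not in $\mathcal O$. Boundedly many edges lie inside $Z$. All but boundedly many members of $\mathcal O$ are *regular*: each covering matching covers the member and has exactly one edge leaving it.

The same count in $G$ shows that boundedly many edges of $H$ leave any big component of bounded order.

A *tube* in $H$ is a huge sequence of disjoint connected vertex sets, called *slices*. Each slice has bounded boundary, and edges leaving an inner slice go only to the two adjacent slices. We freely pass to huge subintervals and merge consecutive slices. A *pass* is a path in the tube from one end slice to the other that never backtracks by more than one slice.

**Lemma 14.**

(a) Let $H$ have bounded degree and bounded treewidth, and let a path in $H$ have hugely many marked vertices. Then there is a tube with a mark in every slice.

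(b) Given a tube and boundedly many paths, we can shrink and merge the tube so that, on the inner slices, each path consists of boundedly many disjoint passes.

*Proof.* (a) The graph $H$ has a hierarchy whose members have bounded boundary. Repeatedly following the part with more marks gives a huge chain of such sets. We may assume that each difference, or *layer*, contains a mark.

Choose a huge interval of layers that maximises the bounded number of edges jumping over it. An edge with an end in this interval then crosses only boundedly many of its cuts. After merging layers, edges from inner layers go only to adjacent layers.

Next choose a huge subinterval that maximises the number of components of its induced subgraph meeting both end layers. The path meets boundedly many components, so one component $K$ has hugely many marks. Divide the layers met by $K$ into hugely many huge blocks, each containing a mark of $K$. By maximality, $K$ has exactly one component traversing each block.

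Every remaining connected part of $K$ lies at one block boundary and attaches to an adjacent traversing component. Assign it to that component. This gives a tube, and merging slices puts a mark in each.

(b) First avoid the ends of the paths. Then choose a huge subtube that maximises the total, over the given paths, of the number of disjoint subpaths traversing it. A backtrack or any other excursion over hugely many slices would increase this number on a smaller subtube. So all of these have bounded length, and we merge slices. ∎

**Lemma 15.** There is a standard $k_1$ with the following property. Consider a tube in a tame graph $H$, and suppose every big component of order $g$ meets all but boundedly many slices. Then:

(a) $H$ does not have $g$ disjoint $M$-paths that each meet every slice;

(b) fewer than $k_1$ edges of $M$ meet all $M$-paths of $H$ that traverse the tube.

*Proof.* (a) Otherwise take one pass from each path as a lane. Choose a sequence of well-separated huge blocks of slices. Turn each block into a room by closing it under $M$ and filling the gaps along each lane. We show that this is a $g$-strip.

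A big component of order $g$ has bounded boundary in $H$, and slices are connected. So it contains all but boundedly many slices. This gives the rank condition.

For (S2), apply (B3) in the subgraph of $H$ induced by a room, at an end of a lane. The zone contains that lane's subpath. Let $I$ be the largest $M$-closed subset of the block. For each $z\in Z\cap I$, the odd component of $z$ meets $I$ in an odd set. By the count in (T), boundedly many edges of $H[I]$ leave the zone. So the zone contains a whole slice, and therefore meets every lane. This gives (S2), contradicting Proposition 13.

(b) Otherwise Lemma 8 gives a path-matching $\Lambda$ of order $k_1$ between the two ends of the $M$-closure of the tube. Change the matching there to $M'$, as in Lemma 9(a). Apply Lemma 14(b) to the strands and to the two families of $M'$-paths. By (a), each family has fewer than $g$ passes. By Lemma 9(b), the union $H^*$ of these passes has treewidth at most $8g+2$.

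Keep one pass of each strand. On the inner slices it lies in $H^*$. In each inner slice, one of the passes forming $H^*$ meets at least $k_1/(2g)$ strands. By pigeonhole, hugely many disjoint paths of $H^*$ meet the same $k_1/(2g)$ strands. Thus $H^*$ has treewidth at least $k_1/(2g)-1$, a contradiction for large $k_1$. ∎

The next lemma replaces the usual argument about minimal linkages.

**Lemma 16.** Let $H=H_0\cup\Lambda$ be tame. Here $H_0$ contains the edges of $M$ in $H$ and has maximum degree at most two, and $\Lambda$ is a path-matching of bounded order $k=|A|=|B|$. Call the edges outside $H_0$ *new*. If every path-matching of order $k$ from $A$ to $B$ in $H$ uses all new edges, then $H$ has bounded treewidth.

*Proof.* Suppose not. We may assume $H$ is connected. It has a huge well-linked set $W$, so every bounded edge cut has a *large* side, containing all but boundedly many vertices of $W$. Call a set *negligible* if it avoids the large side of some bounded cut. Finite unions of negligible sets are negligible. The set of ends of new edges is not negligible, because $H_0$ has maximum degree two.

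**Step 1: a cut with no large component.** We will use a non-negligible path $P$ that is either a strand, or alternates between $M$ and the matching part of $\Lambda$ away from the strands. On such a path, a stretch without new edges has inner vertices of degree two in $H$, so it is negligible. Hence, for any standard $c$, there is a new edge $e$ on $P$ such that:

* the part of $P$ before $e$ is negligible;
* both parts of $P-e$ meet the large side of every cut of size at most $c$.

Indeed, take the first new edge whose initial part meets all these large sides. We choose $c$ larger than the bound that (T) gives below, which does not depend on $e$.

*Case 1: some strand is not negligible.* Let $P$ be this strand. Frank–Szegő, applied to $H-e$, gives $Z$ and $\mathcal O$ with $|Z|\le k+|\mathcal O|-1$.

Direct the strands from $A$ to $B$, and treat each matching edge of $\Lambda$ as a directed 2-cycle. Add a source with arcs to $A$, and a sink with arcs from $B$. Let $R_A$ be the source together with the components of $H-e-Z$ meeting $A$. Define $R_B$ similarly.

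At least $k$ arcs leave $R_A$, and at least one leaves each member of $\mathcal O$. All of them except possibly $e$ enter $Z$, which has only $|Z|$ incoming arcs. So equality holds throughout, and the same is true with all directions reversed. Therefore:

* no arc enters $R_A$, and no arc leaves $R_B$;
* each member of $\mathcal O$ has exactly one incoming and one outgoing arc;
* no arc enters or leaves any other component;
* $e$ leaves $R_A$ or a member of $\mathcal O$, and enters $R_B$ or a member of $\mathcal O$.

In particular, no component meets both parts of $P-e$.

*Case 2: all strands are negligible.* Let $N$ be the matching part of $\Lambda$. Work inside an $N$-closed large side $H^*$ that avoids the strands. Its new edges lie on components of $M\triangle N$. None lies on a cycle, since the cycle could be switched. There are boundedly many path components, so one of them, $P$, is not negligible.

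The graph $H^*-e$ has no perfect matching. So some $Z$ leaves a set $\mathcal O$ of $|Z|+2$ odd components. Exactly one edge of $N$ leaves each of them. Followed away from $e$, both parts of $P-e$ enter components only through these edges. Again no component meets both parts.

In both cases, the choice of $e$ shows that every component is negligible. By (T), $Z\cup\bigcup\mathcal O$ is a large side.

**Step 2: rerouting.** Choose a large side avoiding $A$, $B$, the edge $e$ and the part of $P$ before $e$. Keep the vertices of $Z$ and the regular members of $\mathcal O$ that lie in it. Their union is still a large side. Contract the kept members and discard the edges inside $Z$, obtaining a bipartite multigraph $B^*$.

View $\Lambda$ as directed, as in Case 1. Its arcs from $Z$ to $\mathcal O$, and those from $\mathcal O$ to $Z$, give two matchings $L_1,L_2$ of $B^*$. Each misses boundedly many vertices.

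Switch $L_1$ and $L_2$ independently along alternating cycles of $B^*$. If an edge leaves a regular member $O$ at $p$, then $O-p$ has a perfect matching. So inside each affected $O$, we can join the entrance to the exit by an even path and match the rest. All indegrees and outdegrees are preserved. No new directed cycle uses $e$, since $e$ and the part before it are unchanged. Every new cycle through $Z$ therefore alternates between vertices of $Z$ and even paths in members of $\mathcal O$. It is even, and can be replaced by a matching. We obtain another path-matching of order $k$.

Call a kept member $O$ *free* if, for both $i$, the edge of $M$ leaving $O$ lies in $L_i$ or on an $L_i$-alternating cycle. For a free $O$, the rerouting can be chosen to use only edges of $M$ at the vertices of $O$. So no new edge meets a free member.

Hence the union of the non-free members is not negligible. Each member is negligible, and only boundedly many straddle a bounded cut. So the edges of $M$ leaving the non-free members do not form a negligible set. For some $i$, then, the edges joining different strong components of the digraph of $L_i$ do not form a negligible set. (We ignore the vertices missed by $L_i$.)

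Order these strong components topologically. An initial segment has equally many vertices of both colours, and only one colour has edges to later components. By tameness, each initial segment defines a cut of $H$ of uniformly bounded size. Consider the first one that is a large side. Its last strong component must itself be a large side. So the edges between different strong components form a negligible set, a contradiction. ∎

## 9. Flows

A *flow* is a triple $(G',A,B)$, where $G'$ is a subgraph perfectly matched by $M$. Its *paths* are the $M$-paths in $G'$ from $A$ to $B$. It is *large* if $\tau$ is huge. By Lemma 8, largeness does not depend on the perfect matching of $G'$. A *restriction* deletes an $M$-closed set. A *separator* is an $M$-path of $G$ that meets all paths of the flow.

**Proposition 17.** A large flow has no huge anchored family $\mathcal Q$ of separators in either of the following situations:

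(i) the members of $\mathcal Q$ lie in $G'$;

(ii) $G'\cup\bigcup\mathcal Q$ has a unique perfect matching.

*Proof.* Suppose it has. Choose standard numbers $g_1\gg g$ and $k>4g_1k_1$. Take a path-matching $\Lambda$ of order $k$ in $G'$ with fewest edges outside $M\cup\bigcup\mathcal Q$, and shrink $A,B$ to the ends of its strands.

Put $H=M\cup\Lambda$. For each bounded $F\subseteq\mathcal Q$, the graph $H\cup\bigcup F$ is tame. It has bounded treewidth, by Lemma 16 in case (i) and by Lemma 9 in case (ii). The flow from $A$ to $B$ in $H$ has $\tau\ge k/2$.

*Finding lanes.* Take a path of this flow in $H$, and mark one of its vertices on each member of $\mathcal Q$. Lemma 14 gives a tube, which we take to avoid $A\cup B$. Lemma 15 applies to its subtubes, because $\mathcal Q$ is anchored. Divide the tube into three huge parts. By Lemma 15(b) for the outer parts, deleting fewer than $2k_1$ edges of $M$ prevents all paths of the flow from reaching the middle part.

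Our path has an $M$-subpath in the middle part with hugely many marks. Keep this as a lane, and restrict $\mathcal Q$ to the members that meet it. Repeat with a path avoiding the deleted edges. We obtain $g_1$ disjoint lanes, and a huge family $\mathcal Q$ whose members meet all of them.

*Ordering the separators.* Let $P$ be a lane. Suppose some $g_1$ members of $\mathcal Q$, forming a set $F$, all meet each of hugely many disjoint subpaths of $P$. Mark one vertex in each subpath, and take a tube in $H\cup\bigcup F$. Boundedly many of the subpaths cross any slice boundary. So, after merging, each slice contains one of them, and every member of $F$ meets every slice. Every big component of order $g$ contains a member of $F$. This contradicts Lemma 15(a).

By overspill, there is therefore a largest standard $m$ such that hugely many members of $\mathcal Q$ all meet the same $m$ disjoint $M$-subpaths of $P$. Keep these members, and replace $P$ by one of the subpaths. The *hull* of $Q$ is the shortest subpath of $P$ containing $P\cap Q$. By maximality of $m$, no vertex lies in hugely many hulls. So hugely many hulls are disjoint.

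Do this for every lane. By Erdős–Szekeres, and after reorienting lanes, we may assume that the hulls occur in the same order on all lanes. Each $Q$, together with its hulls, is now a room.

*Obtaining a strip.* We may assume that all $Q$ first visit the lanes in the same order. For lanes $a<b<c$, record whether $Q$ visits $a$ between its first visits to $b$ and $c$. By pigeonhole and Ramsey's theorem, the answer is constant on some $g+1$ lanes, for hugely many $Q$. Keep only these lanes.

If the answer is no, discard the first lane. Then (S1) holds.

If the answer is yes, discard the last lane. Let $F$ be a set of at least two lanes and $c\notin F$. Then $F$ contains a lane earlier than $c$ or two later ones. In either case, $Q$ visits $c$ between two visits to $F$. Lemma 7 gives (S2).

Finally, merge the rooms in groups of $3(g+1)+1$, adding the lane segments between them. As $\mathcal Q$ is anchored, the rank condition holds. This contradicts Proposition 13. ∎

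**Lemma 18 (avoidance).** Let $\mathcal Q$ be a huge anchored family of $M$-paths in the graph of a large flow. Then hugely many members can be deleted simultaneously, leaving a large flow.

*Proof.* Suppose no single member can be deleted. Then, for some standard $s$ and each $Q$, a set $X_Q$ of at most $s$ edges outside $Q$ meets all paths that avoid $Q$. Choose a huge subfamily of size at most $\tau/(2s+1)$ in which no $X_Q$ meets another member. This is possible because the conflict digraph has outdegree at most $s$. Deleting these sets $X_Q$ contradicts Proposition 17(i). So one member can be deleted. Iterate, and apply overspill. ∎

If $A\cup B$ is a sparse subset of $C$, then Lemma 11(b) gives:

**(F)** For every big component $K$ of bounded order, a bounded set meets all paths of the flow that are not contained in $K$.

**Lemma 19 (disjoint paths).** A large flow with $A\cup B$ sparse has hugely many disjoint paths, after a change of the perfect matching inside its graph.

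*Proof.* By Lemmas 8 and 9(a), we can change the matching and pass to a large flow in a subgraph $H$ with a unique perfect matching. All separators below are $M$-paths of $H$.

First, there is a standard bound on the number of disjoint separators of a large restriction. Suppose there are $m$ of them, with $m$ standard. From each end of each separator, delete matching edges until $\tau$ has dropped by a $1/(4m)$ fraction of its original value. The middle parts are separators of the remaining large flow. By (F), the deleted end parts are central. If $m$ could be arbitrarily large, overspill would contradict Proposition 17(ii).

Take a large restriction with the maximum number of disjoint separators $Q_1,\dots,Q_m$. In any further large restriction, each $Q_i$ can be cut into two parts such that deleting either part leaves a large flow. To see this, delete a right part until $\tau$ is halved. Restore it, and instead delete a minimum set meeting the paths that avoid it. The flow is still large, and the right part is now a separator. If deleting the left part left $\tau$ bounded, one more bounded deletion would give $m+1$ separators.

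We can thus construct two large restrictions that meet each $Q_i$ only within two disjoint subpaths, one for each restriction. Indeed, treat the $Q_i$ in turn. The restriction whose cut point is further left keeps its left part, and the other keeps its right part.

Take a path $P$ of the first restriction. It is disjoint from $m$ disjoint separators of the second. By maximality of $m$, the second remains large after $P$ is deleted. Repeat inside it, and apply overspill. ∎

## 10. Proof of Theorem 4

Let $t=|V(J)|/2$. We construct a model of $K_{t,t}$, and hence of $J$. Let $N$ be a standard number such that every 4-colouring of the pairs from $N$ points has a homogeneous set of size $2t$. Start with $M=M_0$, and choose hugely many cut points that divide $C$ into central $M$-paths.

A *layout* is a choice of $4N$ cut points. It defines $N$ disjoint *ranges* of $C$, each consisting of a left tail, a *core* and a right tail. Let $E$ be $G$ minus the ranges. An *ear* is a path between two cores whose interior is empty or an $M$-path in $E$.

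Given sets of *ports* on two cores, their *ear flow* consists of $E$, the ports, their edges to $E$ and to the ports on the other core, and a pendant matching edge at each port. The free ends of the pendant edges are the terminals. For far-apart ports, we identify the pendant edges with the matching edges on $C$. A pair of cores is *$n$-good* if each core has $n$ ports, any two separated on $C$ by a subpath of rank at least $n$, such that the ear flow has $\mu=n$.

**Step 1: a criterion for goodness.** Suppose sparse sets $A$ and $B$ on two cores have a large flow in the graph induced by $E$ and these two cores. We claim the pair is $n$-good for every standard $n$.

The value $\mu$ of an ear flow is the rank of the submatrix, indexed by its ports, of the Schur complement of $\mathsf T[E,E]$ in $\mathsf T$. Grow a nonsingular submatrix one row and one column at a time, keeping the ports far apart in the sense above.

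Suppose this stops at size $j<n$. Then the submatrix on all vertices far from the chosen ports has rank at most $j$. By Lemma 8, a bounded set meets all ears between such vertices. The remaining core vertices form a non-central set. By (F), some path of the large flow avoids both sets. It contains an ear between the two cores, a contradiction.

**Step 2: making all layouts good.** Fix a standard $n$, and colour each layout by its set of $n$-good pairs. Take a huge homogeneous set of cut points. Suppose the pair $u,v$ is never $n$-good.

Choose huge sparse sets $A,B$ in two suitable intervals of $C$. The flow $(G,A,B)$ is large by Lemma 11(c). Choose hugely many layouts whose cores $u$ and $v$ are nested around $A$ and $B$. Arrange that their other pieces, namely four tails and $N-2$ ranges each, together form a sparse family. Apply Lemma 18 once for each of these $N+2$ pieces. We find a layout for which deleting all these pieces leaves a large flow. This contradicts Step 1.

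By overspill, there are a huge $n$ and a huge set of cut points such that all pairs in all their layouts are $n$-good.

**Step 3: many disjoint cliques.** Fix $N$ ranges, each containing hugely many of these cut points. Call the first and last intervals of each range its *far parts*. For standard $m$, choose $m$ layouts with these ranges, whose cores lie between the far parts and together form a sparse family.

This gives boundedly many large ear flows with sparse terminals, all with the same exterior $E$. We choose one ear from each in turn. Lemma 19 gives hugely many disjoint candidates, changing $M$ only in the part of $E$ not yet used. Their interiors are anchored. By Lemma 18, applied to each remaining flow, one of them can be deleted with all those flows staying large.

By overspill, the result also holds for some huge $m$. We have $m$ disjoint structures, each consisting of $N$ cores pairwise joined by internally disjoint ears. All ear interiors are $M$-paths for one perfect matching $M$ that agrees with $M_0$ on the ranges.

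Two-colour $C$ properly, and colour each ear by the colours of its ends. By the choice of $N$, structure $i$ contains $2t$ cores, joined by ears in the pattern of $K_{t,t}$, such that the ear ends on each core have a single colour. Let $R_i$ be the union of these cores and ears.

Extend each of these cores by the first vertex of one of its tails, choosing the vertex that has the colour of its ear ends. Let $T_i$ be the set of these $2t$ vertices. Each extended core has a perfect matching after any one of its ear ends is deleted. Assign each ear interior to one of its two cores. If $G-R_i-T_i$ has a perfect matching, we have a model of $K_{t,t}$. So assume it has none, for every $i$.

**Step 4: the contradiction.** By (B5), $G-R_i$ has a barrier $(Z_i,X_i)$ of order less than $2t$ in which two tails descend. By pigeonhole, we may assume that the same ranges are used and that these tails end in the same two far parts, for all $i$. Decrease $m$, keeping it huge, so that each of these far parts contains $m^3$ disjoint $M$-paths of rank at least $m^3$. Call them *candidates*, and orient them along the tail.

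For each $i$, if the first vertex of a candidate lies in an odd component of barrier $i$, associate that component's stem with the candidate. This stem lies earlier on the same tail. Each candidate has at most $m$ associated stems. So we can select $m$ candidates in each far part such that no selected candidate contains a stem associated with another.

Let $A$ and $B$ be the first vertices of the selected candidates in the two far parts. Let $Y$ be the set of their associated stems that lie in the far parts. Then $|Y|\le2m^2$. Any bounded set misses a selected candidate in each far part. By Lemma 11(c), the flow $(G-Y,A,B)$ is large.

Now fix $i$. At most two stems associated through barrier $i$ lie outside the far parts, since each tail visits a unit only once. In $G-R_i$, delete $X_i$ and all stems associated with selected candidates through barrier $i$. In the resulting barrier, every vertex of $A\cup B$ lies in $Z_i$ or in an even component. No component meets both $A$ and $B$, because the two descending tails are disjoint. By (B4), no $M$-path from $A$ to $B$ remains.

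Thus, for every $i$, deleting $R_i$ from the large flow $(G-Y,A,B)$ leaves $\tau\le2t+2$. But each $R_i$ consists of boundedly many cores and ear interiors, all in $G-Y$. As $i$ varies, each of these pieces runs through an anchored family. Applying Lemma 18 once for each piece gives an $i$ for which deleting $R_i$ leaves a large flow.

This contradiction proves Theorem 4, and with it Theorem 2 and Corollary 3. ∎
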